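\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{float}
\usepackage{youngtab}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the asymptotic normality of\\ $(s,s+1)$-cores with distinct parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Zaleski conjectured that the size of a random $(s,s+1)$-core with distinct parts is asymptotically normal. Koml\'os, Sergel and Tusn\'ady proved this, with error $O(1/\sqrt{s})$, by means of the Combinatorial Central Limit Theorem. We give a short proof of the same bound which quotes only the Berry--Esseen theorem for independent summands. The main step is to pair each possible part with its mirror image, so that the size becomes a sum with independent random signs.
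\end{abstract}

\parindent=0pt
\parskip=\medskipamount

\section{Introduction}

A \emph{partition} $\la$ is a finite list of positive integers $\la_1\geq\dots\geq\la_k$, called its \emph{parts}. Their sum is the \emph{size} of $\la$. The \emph{Ferrers diagram} of $\la$ is a stack of left-aligned rows of $\la_1,\dots,\la_k$ cells, with the longest row at the bottom. The \emph{hook length} of a cell counts the cell itself, the cells to its right in its row, and the cells above it in its column. If neither $s$ nor $t$ occurs as a hook length, then $\la$ is called an \emph{$(s,t)$-core}. Figure~\ref{fig:hooks} shows an example.

\begin{figure}[H]
\[
\young(1,421,6431)
\]
\caption{The hook lengths of $(4,3,1)$, a $(7,8)$-core of size 8 with distinct parts.}
\label{fig:hooks}
\end{figure}

For coprime $s$ and $t$ there are finitely many $(s,t)$-cores, and they were counted by Jaclyn Anderson \cite{anderson}. One can therefore ask about the size of a random one. Paul Johnson \cite{johnson} proved Drew Armstrong's formula for the mean, and Chaim Even-Zohar \cite{evenzohar} identified the limit law, which is not normal. For $(s,s+1)$-cores with distinct parts, on the other hand, the moments computed by Anthony Zaleski \cite{zaleski} led him to conjecture a normal limit. J\'anos Koml\'os, Emily Sergel and G\'abor Tusn\'ady \cite{kst} confirmed this with a rate of convergence.

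To state their result, choose $\la$ uniformly from the $(s,s+1)$-cores with distinct parts. Write $X_s$ for its size, and put $\mu=EX_s$ and $\sigma^2=\Var X_s$. The standard normal distribution function is denoted by $\Phi$.

\begin{theorem}[Koml\'os, Sergel, Tusn\'ady]\label{thm:main}
For every positive integer $s$,
\[
\sup_{x\in\R}\big|P(X_s\leq\mu+x\sigma)-\Phi(x)\big|=O(1/\sqrt{s}).
\]
\end{theorem}

All constants implied by $O(\cdot)$ in this paper are absolute.

The proof in \cite{kst} first fixes the number of parts and applies Erwin Bolthausen's error bound \cite{bolt} for the Combinatorial Central Limit Theorem (CCLT). It then mixes the resulting normal laws through seven approximations, using Zaleski's moment formulas, tail bounds, summation by parts and Riemann sums. Jiange Li, Yetong Sha and Huan Xiong \cite{lsx} proved the analogous theorem for $(s,ds+1)$-cores with $d\geq3$, and indicated how their method adapts to $d=1$. They avoid the long computations of \cite{kst}, but they keep the CCLT and add Stein's method and Efron--Stein inequalities.

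The proof given here needs none of these tools. Once the number of parts is known, we pair each possible part with its mirror image and reveal how many parts lie in each pair. What remains random is a sequence of fair coin tosses. As a result, the only theorem we quote is the textbook Berry--Esseen theorem (Proposition~\ref{prop:BE}). We apply it once to these tosses and once to the number of parts.

Several ingredients are borrowed. From \cite{kst} we take the plan of conditioning on the number of parts, using the real roots of its generating function, and linearizing the conditional mean. Replacing a random conditional variance by a constant, at a cost controlled by its second moment, is done in \cite{lsx}. Extracting independent signs from a random subset by pairing is a known device in anticoncentration; see Litvak et al.\ \cite{litvak} and Matthew Kwan, Benny Sudakov and Tuan Tran \cite[Fact 2.7]{kwan}, where the pairs are random. The advantage of the mirror pairing is that all pairs have the same sum, so revealing their occupancies does not change the conditional mean at all. This is what makes the CCLT unnecessary.

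Section~\ref{sec:BE} recalls the Berry--Esseen theorem. Section~\ref{sec:signs} describes the pairing, and Section~\ref{sec:parts} treats the number of parts. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, apart from two short variance computations that are carried out in Section~\ref{sec:lemmas}.

\section{The Berry--Esseen Theorem}\label{sec:BE}

For real random variables $Y$ and $Y'$, let
\[
\Delta(Y,Y')=\sup_{x\in\R}\big|P(Y\leq x)-P(Y'\leq x)\big|.
\]
This distance depends only on the two distributions, is at most 1, and satisfies the triangle inequality. Let $Z$ be a standard normal variable. The following classical theorem can be found in William Feller's book \cite[Section XVI.5]{feller}.

\begin{proposition}\label{prop:BE}
Let $Y=\xi_1+\dots+\xi_n$ be a sum of independent random variables with mean zero and finite third moments. If $\rho=\sqrt{\Var Y}>0$, then
\[
\Delta(Y,\rho Z)=O\Big(\rho^{-3}\sum_i E|\xi_i|^3\Big).
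\]
\end{proposition}

We use it in a form that allows the two variances to differ.

\begin{corollary}\label{cor:BE}
Let $Y$ be a finite sum of independent random variables with mean zero, each bounded in absolute value by $L$. Then for every $t>0$,
\[
\Delta(Y,tZ)=O\left(\frac{L}{t}+\frac{|\Var Y-t^2|}{t^2}\right).
\]
\end{corollary}

\begin{proof}
Let $\rho=\sqrt{\Var Y}$. We may assume $\rho\geq t/2$, since otherwise the second fraction exceeds $3/4$. The absolute third moments add up to at most $L\rho^2$, so $\Delta(Y,\rho Z)=O(L/t)$. Since $|y\Phi'(y)|\leq1$ for all $y$, we have $|\frac{\partial}{\partial u}\Phi(x/u)|\leq 1/u$ for $u>0$. Hence $\Delta(\rho Z,tZ)\leq 2|\rho-t|/t\leq 2|\rho^2-t^2|/t^2$.
\end{proof}

\section{Random signs for a fixed number of parts}\label{sec:signs}

Armin Straub \cite{straub} showed that \emph{a partition with $k$ distinct parts is an $(s,s+1)$-core exactly when all its parts are at most $s-k$.} Here is the reason. For $k\geq1$, the largest hook length is $\la_1+k-1$. Because the parts are distinct, the hook lengths in the bottom row descend from this value to 1 in steps of 1 or 2. So both $s$ and $s+1$ are avoided if and only if $\la_1+k-1<s$.

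Let $W$ be the number of parts of our random core. Given $W=k$, the parts form a uniformly random $k$-subset of $\{1,\dots,m\}$, where $m=s-k$ and $0\leq k\leq s/2$. Divide $\{1,\dots,m\}$ into the \emph{mirror pairs}
\[
\{i,\,m+1-i\}=\Big\{\frac{m+1}{2}-a_i,\ \frac{m+1}{2}+a_i\Big\},
\qquad a_i=\frac{m+1}{2}-i,\qquad 1\leq i\leq m/2,
\]
leaving the midpoint alone if $m$ is odd. Call a pair \emph{split} if exactly one of its elements is a part. The \emph{pattern} of a core records $k$ and the number of parts in each pair. It determines whether the midpoint is a part, and it determines the two quantities
\[
M=\frac{W(s+1-W)}{2}
\qquad\text{and}\qquad
V=\sum_{i\ \mathrm{split}}a_i^2 .
\]

\begin{lemma}\label{lem:signs}
Conditionally on the pattern,
\[
X_s=M+\sum_{i\ \mathrm{split}}\varepsilon_i a_i,
\]
where the $\varepsilon_i$ are independent and uniform on $\{-1,1\}$. In particular, $\mu=EM$ and $\sigma^2=EV+\Var M$.
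\end{lemma}

\begin{proof}
The cores with a given pattern are obtained by choosing freely one element from each split pair, and they are equally likely. Subtract $(m+1)/2$ from each of the $k$ parts, which removes $M$ from the size. A split pair now contributes $\pm a_i$, according to the choice made in it. The other pairs and the midpoint contribute 0. Thus $M$ and $V$ are the conditional mean and variance of $X_s$, which gives the last two formulas.
\end{proof}

For example, take $s=13$ and $\la=(9,7,3,2)$, so that $m=9$. The split pairs are $\{1,9\}$ and $\{2,8\}$, and the four cores with this pattern have sizes $20\pm4\pm3$.

\section{The distribution of the number of parts}\label{sec:parts}

From now on we assume $s\geq8$, and we write
\[
w=EW,\qquad v=\Var W,\qquad D=W-w.
\]
The next lemma is an instance of the method of Lawrence Harper \cite{harper}, which reads a factorization of a generating function as a sum of independent variables. In our case the factors come from the zeros of a Chebyshev polynomial.

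\begin{lemma}\label{lem:parts}
$W$ is distributed as a sum of $\lfloor s/2\rfloor$ independent $\{0,1\}$-valued variables. Moreover,
\begin{equation}\label{eq:wv}
s/25\leq v\leq w\leq s/2-v .
\end{equation}
\end{lemma}

\begin{proof}
By Section~\ref{sec:signs}, $Ez^W=g_s(z)/g_s(1)$, where $g_s(z)=\sum_{0\leq k\leq s/2}\binom{s-k}{k}z^k$. We have $g_0=g_1=1$, and $g_s=g_{s-1}+zg_{s-2}$ by Pascal's rule. It follows by induction that
\[
(2\cos\theta)^s\,g_s\Big(\frac{-1}{4\cos^2\theta}\Big)=\frac{\sin((s+1)\theta)}{\sin\theta}
\qquad(0<\theta<\pi/2).
\]
Taking $\theta=\pi j/(s+1)$ for $1\leq j\leq s/2$ gives all $\lfloor s/2\rfloor$ roots of $g_s$. As $g_s(0)=1$, we get
\[
Ez^W=\prod_{1\leq j\leq s/2}\frac{1+r_jz}{1+r_j},
\qquad r_j=4\cos^2\frac{\pi j}{s+1}.
\]
This proves the first claim, with success probabilities $p_j=r_j/(1+r_j)$.

The variance $v=\sum p_j(1-p_j)$ is at most $\sum p_j=w$, and also at most $\sum(1-p_j)\leq s/2-w$. For $j\leq s/3$ we have $1\leq r_j\leq4$, so $p_j(1-p_j)\geq4/25$. There are at least $s/4$ such $j$, so $v\geq s/25$.
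\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The left-hand side in Theorem~\ref{thm:main} is at most 1, so we may suppose that $s$ exceeds a suitable absolute constant. Substituting $W=w+D$ in $M$ and using $EM=\mu$ gives the identity
\begin{equation}\label{eq:M}
M=\mu+\beta D+R,
\qquad\text{where}\quad
\beta=\frac{s+1}{2}-w,\quad R=\frac{v-D^2}{2}.
\end{equation}
Define
\[
f(t)=\frac{t(s+1-t)(s-2t)}{12}
\qquad\text{and}\qquad b=\sqrt{f(w)}.
\]
By \eqref{eq:wv} we have $b^2\geq v^3/6$ and $v\leq\beta\leq s$, so both $b^2$ and $\beta^2v$ are of order $s^3$. The two lemmas below, proved in Section~\ref{sec:lemmas}, say that $V$ is close to $b^2$ and that $\beta D$ accounts for nearly all of the remaining variance.

\begin{lemma}\label{lem:V}
$E|V-b^2|=O(s^{5/2})$.
\end{lemma}

\begin{lemma}\label{lem:sigma}
$\sigma^2-b^2=\beta^2v+O(s^{5/2})$.
\end{lemma}

In particular, for large $s$ we can put $\tau=\sqrt{\sigma^2-b^2}$, and both $b$ and $\tau$ are of order $s^{3/2}$. Let $Z$ and $Z'$ be standard normal variables, independent of each other and of the core. We pass from $X_s$ to a normal variable in three steps:
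\[
Y_1=M+bZ,\qquad Y_2=\mu+\beta D+bZ,\qquad Y_3=\mu+\tau Z'+bZ.
\]

\emph{Step 1.} Condition on the pattern. Then $M$ is constant, and by Lemma~\ref{lem:signs} we may apply Corollary~\ref{cor:BE} to $X_s-M$, with $L=s$ and $t=b$. Averaging over the patterns and using Lemma~\ref{lem:V}, we get
\[
\Delta(X_s,Y_1)=O\left(\frac{s}{b}+\frac{E|V-b^2|}{b^2}\right)=O(1/\sqrt{s}).
\]

\emph{Step 2.} Condition on $W$. Then $Y_1$ and $Y_2$ are normal with variance $b^2$, and by \eqref{eq:M} their means differ by $R$. Since $0\leq\Phi'\leq1$, averaging over $W$ gives
\[
\Delta(Y_1,Y_2)\leq\frac{E|R|}{b}\leq\frac{v}{b}=O(1/\sqrt{s}).
\]

\emph{Step 3.} Conditioning on $Z$ shows that $\Delta(Y_2,Y_3)\leq\Delta(\beta D,\tau Z')$. By Lemma~\ref{lem:parts} we may apply Corollary~\ref{cor:BE} to $\beta D$, with $L=s$ and $t=\tau$. Together with Lemma~\ref{lem:sigma}, this gives
\[
\Delta(Y_2,Y_3)=O\left(\frac{s}{\tau}+\frac{|\beta^2v-\tau^2|}{\tau^2}\right)=O(1/\sqrt{s}).
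\]

Adding the three bounds yields $\Delta(X_s,Y_3)=O(1/\sqrt{s})$. Since $Y_3$ is normal with mean $\mu$ and variance $\tau^2+b^2=\sigma^2$, this is Theorem~\ref{thm:main}. \qed

\section{Proofs of the Variance Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:V}]
Condition on $W=k$, and note that $m=s-k\geq s/2\geq4$. Each pair is split with probability
\[
p=\frac{2k(m-k)}{m(m-1)}.
\]
Since $\sum_{1\leq i\leq m/2}a_i^2=m(m^2-1)/24$, it follows that $E(V\mid W=k)=f(k)$. Two different pairs are both split with probability
\[
\frac{4k(k-1)(m-k)(m-k-1)}{m(m-1)(m-2)(m-3)}
\leq p^2\,\frac{m(m-1)}{(m-2)(m-3)}=p^2+O(1/s).
\]
So $V$ is a sum of at most $s$ indicators, with weights in $[0,s^2]$, whose pairwise covariances are bounded above by $O(1/s)$. Therefore, uniformly in $k$,
\[
\Var(V\mid W=k)\leq s^4\big(s+s^2\cdot O(1/s)\big)=O(s^5).
\]
Also $f'=O(s^2)$ on $[0,s/2]$, and hence
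\[
E(V-b^2)^2=E\Var(V\mid W)+E\big(f(W)-f(w)\big)^2=O(s^5+s^4v)=O(s^5).
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sigma}]
By Lemma~\ref{lem:parts}, $D$ is distributed as a sum of independent variables with mean zero, each bounded by 1 in absolute value. Expanding the fourth power gives $ED^4\leq v+3v^2$, so $ER^2=(ED^4-v^2)/4=O(s^2)$. By \eqref{eq:M} and Cauchy--Schwarz,
\[
\Var M=\beta^2v+2\beta\,E(DR)+ER^2=\beta^2v+O(s^{5/2}).
\]
Finally, $\sigma^2=EV+\Var M$ by Lemma~\ref{lem:signs}, and $EV=b^2+O(s^{5/2})$ by Lemma~\ref{lem:V}.
\end{proof}

\end{document}
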